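# Existence of ordered breathers in one-dimensional Klein-Gordon lattices up to a sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the existence of exact, exponentially localised breathers with a prescribed phase pattern and a decreasing profile in Klein-Gordon chains with even on-site potentials. No separable time dependence is assumed, and neither the amplitude nor the coupling $\kappa$ has to be small. For soft potentials with $U''\le\omega_0^2$, including the sine-Gordon potential, breathers that are in phase on average exist below the phonon band as long as their frequency obeys $5\omega^2>\omega_0^2+2\kappa$. This threshold is sharp for the class of soft potentials. In an explicit subregion the oscillators are in phase at every instant. For hard potentials we obtain out-of-phase breathers at every coupling, on the optimal frequency interval. The main tool is a comparison principle for the cone of periodic functions whose fundamental harmonic dominates all the others.

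## I. Introduction

Discrete breathers are time-periodic, spatially localised vibrations of nonlinear lattices. They have been studied intensively since the work of Sievers and Takeno [1] and observed in many physical systems (see the review [2]). They can persist because all harmonics of their frequency may avoid the bounded phonon band.

Most existence proofs are perturbative. They use weak coupling [3,4], small amplitude [5], or both [6]. Variational methods reach large amplitudes [7,8], but they use convexity or growth conditions that the sine-Gordon potential lacks. Computer-assisted proofs treat individual solutions for polynomial potentials [9]. Fixed point arguments, which do not address the shape of the solution, were proposed in [10]. Sign patterns were analysed at weak coupling by Haskins and Speight [11]. Following Flach [12], they also discussed heuristically which harmonic dominates the tail.

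Hennig and Cuevas-Maraver [13] derived in-phase (soft) and out-of-phase (hard) breathers with decreasing amplitudes, for frequencies close to the band edges. They assumed the separable form $q_n(t)=\phi_nf(t)$, which is only an approximation. For $U=q^2/2\pm q^4/4$, for example, comparing two sites with different non-zero $|\phi_n|$ gives a polynomial equation for $f$, so that $f$ is constant.

Here we remove both this assumption and the restriction to the band edges, and we determine where in-phase ordering breaks down. To our knowledge this is the first existence proof for sine-Gordon breathers throughout an explicit non-perturbative region of parameters.

Several tools are borrowed. Following a sign property along a global branch is due to Rabinowitz [14], and passing from such branches to solitary waves goes back to Amick and Toland [15]. The use of the instability of the homogeneous state is in the spirit of [16]. Quadratic cones are familiar from inertial manifolds [17], and Lemma 2 is of anti-maximum type [18]. The new ingredients are the comparison principles for the chain, Lemmas 1–3.

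Section II introduces the system and the lemmas. Section III treats soft and then hard potentials. Section IV proves that the threshold is sharp, and Section V summarises the results.

## II. Nonlinear Klein-Gordon lattices

We consider
$$\ddot q_n=-U'(q_n)+\kappa\Delta q_n,\qquad \Delta q_n=q_{n+1}-2q_n+q_{n-1},\qquad n\in\mathbb Z,\tag{1}$$
with $\kappa>0$. The potential $U\in C^2(\mathbb R)$ is even, $U''(0)=\omega_0^2>0$, and we assume that
$$\ell=\lim_{q\to\infty}U'(q)/q\in[-\infty,\infty]$$
exists. The squared phonon frequencies fill $[\omega_0^2,\omega_0^2+4\kappa]$.

For an even potential $V$, let $T_V$ be the period of the periodic motions of $\ddot q+V'(q)=0$ through $q=0$, as a function of their energy.

- $U$ is **soft** if $M:=\sup U''<\infty$ and $T_U'>0$.
- $U$ is **hard** if $U'>0$ on $(0,\infty)$ and $T_V'<0$ for $V=U+2\kappa q^2$, the potential of the out-of-phase band edge mode.

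By Lemma 4, the period conditions follow from the usual inequalities $qU''<U'$ (soft) and $qU''>U'$ (hard), for $q>0$ in the range of these motions. Thus $1-\cos q$ is soft with $M=1$ and $\ell=0$. The potential $q^2/2-q^4/4$ is soft with $M=1$ and $\ell=-\infty$, and $q^2/2+q^4/4$ is hard with $\ell=\infty$.

Put $\theta=\omega t$. We write $q_n=u_n(\theta)$ for soft potentials and $q_n=(-1)^nu_n(\theta)$ for hard ones. In the soft case (1) becomes
$$\omega^2u_n''+U'(u_n)=\kappa\Delta u_n.\tag{2}$$
We seek $u_n$ in the space $E$ of $C^2$ functions that are odd about $0$ and even about $\pi/2$. The scalar product and the unlabelled norm are those of $L^2(0,\pi/2)$. An orthonormal basis is $s_j=(2/\sqrt\pi)\sin j\theta$, with $j$ odd.

Let $a(y)=\langle y,s_1\rangle$ and $a_n=a(u_n)$. We use two cones in $E$:
$$K=\{y:\ \|y-a(y)s_1\|\le a(y)\},\qquad P=\{y:\ y\ge0\text{ on }[0,\pi/2]\}.$$
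The set $K^\circ$ is defined by strict inequality, and $P^\circ$ by $y>0$ on $(0,\pi/2]$ and $y'(0)>0$. By the Cauchy–Schwarz inequality, $\langle y,z\rangle\ge0$ for $y,z\in K$. If $z\in K^\circ$, then $\langle y,z\rangle\ge c_z\|y\|$ on $K$ with $c_z>0$.

A *breather* is a non-zero solution with $u_n\in E$ and $\|u_n\|_\infty\to0$ that is symmetric about a centre $n_c$. It is *site-centred* if $n_c=0$ and *bond-centred* if $n_c=-1/2$. Define
$$d_n=u_n-u_{n+1},\qquad D_n=u_{n-1}-u_{n+1},\qquad v_n(\theta)=u_n'(\pi/2-\theta).$$

**Definition.** A breather is

- **ordered** if $u_n\in K^\circ$ for all $n$ and $D_n\in K^\circ$ for $n>n_c$;
- **monotone** if $u_n,d_n\in K^\circ$ for $n\ge0$;
- **in unison** if $u_n,d_n,v_n\in P^\circ$ for $n\ge0$.

An ordered breather is in phase on average: $\langle u_n,u_m\rangle>0$ for all $n,m$. A monotone breather is ordered, and both $a_n$ and $\|u_n\|$ decrease strictly for $n\ge0$. Unison is the behaviour described in [13]. All $u_n$ pass through zero together and turn together. Between zeros they share one sign, and $|u_n(\theta)|$ decreases strictly away from the centre.

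If $u$ solves (2), each of the families $y=u,d,D,v$ solves a linear system
$$\omega^2y_n''+(c_n(\theta)+2\kappa)y_n=\kappa(y_{n-1}+y_{n+1}),\tag{3}$$
where $c_n$ is continuous and is an average of values of $U''$.

At the centre we have $d_{-1}=0$ and $D_{-1}=-D_0$ in the bond-centred case, and $D_0=0$ and $d_{-1}=-d_0$ in the site-centred case. Whenever $y_{-1}=-y_0$ we move this term to the left of (3), which replaces $2\kappa$ by $3\kappa$ in the equation for $y_0$. The equation for $d_n$ can also be written as
$$A_nd_n=\kappa(D_n+D_{n+1}),\qquad A_n=\omega^2\partial_\theta^2+c_n+4\kappa.\tag{4}$$
Such operators carry the boundary conditions $y(0)=y'(\pi/2)=0$. Their largest eigenvalue is simple and has a positive normalised eigenfunction. We call this the *top eigenpair*.

**Lemma 1.** *Let $y,f\in K$ satisfy $y''+cy=f$ with $c\le\nu^2<5$. Then $\|y'\|^2\le\nu^2\|y\|^2$, and either $y\in K^\circ$ or $y=f=0$.*

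**Proof.** We have $0\le\langle y,f\rangle\le-\|y'\|^2+\nu^2\|y\|^2$. Write $y=as_1+w$ with $w\perp s_1$. Then
$$a^2+9\|w\|^2\le\|y'\|^2\le\nu^2(a^2+\|w\|^2).\tag{5}$$
If $y\ne0$, the right side is less than $5(a^2+\|w\|^2)$, so $\|w\|<a$. ∎

**Lemma 2.** *Let $\nu=\sqrt{15}/2$. Let $y,f\in P$ satisfy $y''+cy=f$ with $|c|\le\nu^2$. If $f\ne0$ and $f''+\nu^2f\ge0$ on $[0,\pi/2]$, then $y\in P^\circ$.*

**Proof.** If $g\in P$ and $g''+\nu^2g\ge0$, then $g'\sin\nu\theta-\nu g\cos\nu\theta$ vanishes at $0$ and is non-decreasing, because $\nu<2$. Hence $g/\sin\nu\theta$ is non-decreasing on $(0,\pi/2]$. This applies to both $f$ and $y$, so it suffices to exclude $y'(0)=0$.

Put $b=(\nu-1)\pi/2$ and $\theta_0=b/\nu$. Define $z=\sin(\nu\theta-b)$ for $\theta\ge\theta_0$ and $z=\sinh(\nu\theta-b)$ for $\theta\le\theta_0$. Then $z''=-\nu^2|z|$ and $z'(\pi/2)=0$. If $y'(0)=0$, integration by parts gives
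$$\langle f,z\rangle=\langle y,z''+cz\rangle\le0.$$

On the other hand, $f=r(\theta)\sin\nu\theta$ with $r\ge0$ non-decreasing, and
$$\langle f,z\rangle=r(\theta_0)\langle\sin\nu\theta,z\rangle+\langle(r-r(\theta_0))\sin\nu\theta,z\rangle.$$
Since $b=1.4710\ldots$, direct integration gives
$$\nu\langle\sin\nu\theta,z\rangle=\tfrac\pi4\cos b+\sin b-\tfrac12\sinh b>0.078+0.995-1.032>0.$$
Both terms in $\langle f,z\rangle$ are therefore non-negative, and they vanish together only if $r\equiv0$. This is a contradiction. ∎

**Lemma 3.** *Let $|c|\le M$, $M+2\kappa<5\omega^2$ and $M+4\kappa<9\omega^2$. Let $(\mu,\psi)$ be the top eigenpair of $A=\omega^2\partial_\theta^2+c+4\kappa$. Then $A$ is negative on $\psi^\perp$. If $\mu\ge0$, then $\psi\in K^\circ$.*

**Proof.** The second eigenvalue is at most $M+4\kappa-9\omega^2<0$.

Let $\mu\ge0$, and put $m=M/\omega^2$ and $x=(4\kappa-\mu)/\omega^2$. Then $m<5-x/2$ and $m<9-x$. With $\psi=as_1+w$ and $w\perp s_1$, the inequality $\|\psi''+x\psi\|\le m\|\psi\|$ gives
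$$[(x-1)^2-m^2]\,a^2+[(9-x)^2-m^2]\,\|w\|^2\le0.$$
The second bracket is positive. The sum of the two brackets exceeds $\frac32x^2-10x+32>0$. Hence $\|w\|<a$. ∎

**Lemma 4.** *Let $u_*\in E$ solve $\omega^2u''+V'(u)=0$ with $a(u_*)>0$. Let $(\mu,\psi)$ be the top eigenpair of $B=\omega^2\partial_\theta^2+V''(u_*)$. Then $\operatorname{sign}\mu=-\operatorname{sign}T_V'$ at this orbit. Moreover $\mu<0$ if $qV''<V'$ for $0<q\le\max u_*$, and $\mu>0$ under the reverse inequality.*

**Proof.** Let $u(\theta;p)$ be the solution with $u(0)=0$ and $u'(0)=p$, and let $\tau(p)$ be its quarter period. For $u_*$, the number $\pi/2$ is an odd multiple of $\tau$. Since $a(u_*)>0$, we must have $\tau=\pi/2$ and $p>0$.

The function $y=\partial_pu$ solves $\omega^2y''+V''(u_*)y=0$, with $y(0)=0$ and $u_*'y'-u_*''y=p$. Hence $y>0$ on $(0,\pi/2]$. Differentiating $u'(\tau(p);p)=0$ gives $y'(\pi/2)=-u_*''(\pi/2)\tau'(p)$, where $u_*''(\pi/2)<0$. Green's formula
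$$\mu\langle\psi,y\rangle=-\omega^2\psi(\pi/2)\,y'(\pi/2)$$
now proves the first claim.

The second claim follows by comparing $B$ with $\omega^2\partial_\theta^2+V'(u_*)/u_*$, which has the positive null function $u_*$. ∎

## III. Existence of localised solutions

**Theorem 1.** *Let $U$ be soft, let $\ell<\omega^2<\omega_0^2$, and assume*
$$M+2\kappa<5\omega^2.\tag{6}$$

*(a) There is a monotone bond-centred breather.*

*(b) If $U''\ge-M$, there is an ordered site-centred breather. If also $\sqrt2M+4\kappa<9\omega^2$, its amplitudes $a_n$ decrease strictly for $n\ge0$.*

*(c) If $M+3\kappa<5\omega^2$, there is a monotone site-centred breather.*

*(d) Let $U''\ge-M$. The breather in (a) can be chosen in unison if $M+2\kappa\le\frac{15}4\omega^2$. The breather in (c) can be chosen in unison if $M+3\kappa\le\frac{15}4\omega^2$.*

*All these breathers have least period $2\pi/\omega$. They satisfy $\|u_n\|_\infty\le Ca_n$ and $a_{n+1}/a_n\to e^{-\beta_1}$ as $n\to\infty$, where $2\kappa(\cosh\beta_1-1)=\omega_0^2-\omega^2$ and $\beta_1>0$.*

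**Proof.** Since $M\ge\omega_0^2>\omega^2$, condition (6) implies $M+4\kappa<9\omega^2$.

We first solve (2) on a finite chain. The unknowns are $u_0,\dots,u_N$, with $u_{N+1}=0$ and the chosen reflection symmetry. The frequency $\omega$ is replaced by a parameter
$$\Omega\in J=[\omega,\sqrt{M+4\kappa}].$$
All the assumed lower bounds on $\omega$ hold for $\Omega$ as well. Call a solution *admissible* if it satisfies the following conditions for the indices up to $N$.

- In cases (a) and (c): $u_n,d_n\in K^\circ$ for $n\ge0$.
- In case (b): $u_n\in K^\circ$, $D_n\in K^\circ$ for $n\ge1$, and the top eigenvalue $\mu_n$ of $A_n$ is positive for $0\le n<N$. If $\sqrt2M+4\kappa<9\omega^2$, we also require $a(d_n)>0$.
- In case (d): the conditions of (a) or (c), and $u_n,d_n,v_n\in P^\circ$ for $n\ge0$.

These conditions are open among solutions in the $C^2$ topology. In every case $D_n\in K^\circ$ for $1\le n\le N$, so $\max_na_n=\max(a_0,a_1)$.

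*Step 1: a non-zero limit of admissible solutions is admissible.*

The limit satisfies the non-strict conditions. If a member of one of the families involved vanishes, then by (3) its neighbours vanish too, since the cones contain no line. Thus no $u_n$ vanishes, and in case (d) no $v_n$ vanishes. Since $d_N=u_N$ and $D_N=u_{N-1}$, none of the differences involved vanishes either.

Lemma 1 now gives membership of $K^\circ$. In case (d), equation (3) shows that every member satisfies $y''+\frac{15}4y\ge0$, so Lemma 2 gives membership of $P^\circ$.

In case (b) we have $\mu_n\ge0$, so the top eigenfunction $\psi_n$ lies in $K^\circ$ by Lemma 3. By (4),
$$\mu_n\langle d_n,\psi_n\rangle=\kappa\langle D_n+D_{n+1},\psi_n\rangle>0.\tag{7}$$
Hence $\mu_n>0$ and $\langle d_n,\psi_n\rangle>0$.

Finally, suppose $a(d_n)=0$ and put $w=d_n/\|d_n\|$. Both $A_nw$ and $s_1+w$ lie in $K$, so
$$0\le\langle A_nw,s_1+w\rangle\le-9\Omega^2+4\kappa+\sqrt2M.$$
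The additional hypothesis in (b) excludes this.

*Step 2: admissible solutions are bounded uniformly in $\Omega\in J$ and large $N$.*

Lemma 1 gives $\|u_n'\|\le\sqrt5\|u_n\|\le\sqrt{10}\,a_n$. Therefore
$$\|u_n\|_\infty\le Ca_n.\tag{8}$$

We need a Sturm-type inequality. Given $\delta>0$, fix an integer $L\ge2$ with $2-2\cos(\pi/2L)\le\delta/2$. Let $\chi_n=\cos(\pi n/2L)$ for $|n|\le L$ and $\chi_n=0$ otherwise. Then $\Delta\chi\ge-\delta\chi/2$ on $\mathbb Z$. If $x_n\ge0$ for $|n|\le L$, summation by parts shows that
$$\Delta x_n\le-\delta x_n+C\ \ (|n|<L)\quad\Longrightarrow\quad\delta\sum\chi_nx_n\le2C\sum\chi_n.\tag{9}$$

The first harmonic of (2) reads
$$\kappa\Delta a_n=\langle U'(u_n),s_1\rangle-\Omega^2a_n.\tag{10}$$
If $\ell$ is finite, then $|U'(q)-\ell q|\le\varepsilon|q|+C_\varepsilon$ for every $\varepsilon>0$. Since $\ell<\omega^2$, relations (8) and (10) give $\Delta a_n\le-\delta a_n+C$ with some $\delta>0$. By (9), $a_0$ and $a_1$ are bounded.

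If $\ell=-\infty$, then $qU'(q)\le-(2\kappa+1)q^2+C$. Testing (2) with $u_n$ gives
$$0\le\kappa\langle u_n,u_{n-1}+u_{n+1}\rangle\le-\|u_n\|^2+C.$$
In both cases (8) and (2) bound all $u_n$ in $C^3$.

*Step 3: there is an admissible solution with $\Omega=\omega$.*

Write the finite system as
$$u=\Omega^{-2}(-\partial_\theta^2)^{-1}[U'(u)-\kappa\Delta u].$$
The right side is a compact map of $E^{N+1}$, differentiable at $0$. Let $\mathcal S$ be the closure of the set of pairs $(\Omega^{-2},u)$ that solve this equation with $u\ne0$. Rabinowitz's theorem [14] states that the component of $\mathcal S$ issuing from a simple characteristic value of the linearisation is either unbounded or contains another point with $u=0$.

The eigenvalues of $-\Delta$ on the finite chain are simple and lie in $(0,4)$. The lowest one, $\delta_N$, has the eigenvector
$$\varphi_n=\cos\frac{\pi(n-n_c)}{2(N+1-n_c)},$$
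which is positive and strictly decreasing for $0\le n\le N$. Put $\Omega_N^2=\omega_0^2+\kappa\delta_N$. Then $\Omega_N$ is interior to $J$. The characteristic value $\Omega_N^{-2}$ is simple, because the linearisation is symmetric and $9\Omega_N^2>\omega_0^2+4\kappa$.

Near this bifurcation point, normalised non-zero solutions are $C^2$-close to a multiple of $\varphi_ns_1$, and $\mu_n$ is close to $\kappa(4-\delta_N)>0$. These solutions are therefore admissible up to sign.

Let $Z$ consist of $(\Omega_N^{-2},0)$ and all pairs $(\Omega^{-2},\pm u)$ with $\Omega\in J$ and $u$ admissible. Suppose a sequence of admissible solutions tends to zero. After normalisation, a subsequence converges to a non-zero solution of the linearised system. By (8) its first harmonics are non-negative and not all zero, which forces $\Omega=\Omega_N$. Together with Steps 1 and 2, this shows that $Z$ is compact.

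If $Z$ avoided both ends of $J$, it would also be open in $\mathcal S$, contradicting Rabinowitz's theorem. At $\Omega^2=M+4\kappa$, Lemma 1 would give $\|u_n'\|<\|u_n\|$, which is impossible. Hence $Z$ reaches $\Omega=\omega$. Denote the resulting admissible solution by $u^N$.

*Step 4: the limit $N\to\infty$ is non-zero and converges as $n\to\infty$.*

By (8) and (10),
$$\kappa\Delta a_n=(\omega_0^2-\omega^2+o(1))\,a_n\qquad\text{as }a_n\to0,\tag{11}$$
uniformly in $N$. At a maximum of $a_n$ the left side is non-positive. Hence $\max(a_0,a_1)$ is bounded away from zero. A subsequence of $u^N$ therefore converges at each site, in $C^2$, to a non-zero solution $u$ of (2) that satisfies the non-strict conditions.

Any two $C^2$ accumulation points of $(u_{2n})_{n\ge0}$ differ by an element of $K\cap(-K)=\{0\}$. So $u_{2n}$ converges, and so does $u_{2n+1}$. If all $d_n\in K$, the two limits agree for the same reason.

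In case (b), let $d$ be the difference of the two limits. The coefficient of $A_n$ is symmetric in $u_n$ and $u_{n+1}$, so $A_n$ converges to an operator $A$, and $Ad=0$ by (4). The inequalities $\langle d_n,\psi_n\rangle\ge0$ from (7), taken along even and odd $n$, show that $d$ is orthogonal to the top eigenfunction of $A$. Lemma 3 gives $d=0$.

Thus in every case $u_n\to u_*\in K$, where $\omega^2u_*''+U'(u_*)=0$.

*Step 5: $u_*=0$.*

Otherwise Lemma 4 shows that the top eigenpair $(\mu,\psi)$ of $B=\omega^2\partial_\theta^2+U''(u_*)$ has $\mu<0$.

Given $\varepsilon$ and $L$, choose first $n_0$ and then $N$ large. The differences $y_n=u^N_{n-1}-u^N_{n+1}\in K^\circ$ then satisfy
$$\kappa\Delta y_n=By_n+r_ny_n,\qquad\|r_n\|_\infty\le\varepsilon,\qquad|n-n_0|\le L.\tag{12}$$
It follows that
$$0\le\kappa\langle y_n,y_{n-1}+y_{n+1}\rangle\le(\mu+2\kappa+\varepsilon)\|y_n\|^2.$$
As $\varepsilon$ is arbitrary, $\mu\ge-2\kappa$. Therefore $\omega^2\|\psi'\|^2\le M+2\kappa<5\omega^2$, and $\psi\in K^\circ$ by (5).

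Consequently $x_n=\langle y_n,\psi\rangle\ge c_\psi\|y_n\|>0$, and (12) gives $\kappa\Delta x_n\le(\mu+\varepsilon/c_\psi)x_n$. Take $\varepsilon=c_\psi|\mu|/2$, and take the $L$ that belongs to $\delta=|\mu|/(2\kappa)$. This contradicts (9), translated to $n_0$, with $C=0$.

So $u$ is a breather. No family of differences can vanish identically, because $u$ is non-zero and decays. Step 1 therefore applies on the infinite chain and makes all conditions strict. Since $a_n>0$, the least period is $2\pi/\omega$.

By Poincaré's theorem on asymptotically constant recurrences, (11) implies that $a_{n+1}/a_n$ tends to $e^{\beta_1}$ or to $e^{-\beta_1}$. Since $a_n\to0$, the limit is $e^{-\beta_1}$. ∎

**Remark.** For the sine-Gordon chain, Theorem 1 gives site-centred and bond-centred breathers for every
$$\omega<1,\qquad0<\kappa<(5\omega^2-1)/2.$$
In the $(\omega^2,\kappa)$ plane this is nine tenths of the triangle in which $\omega$ lies below the phonon band and $3\omega$ above it.

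The small-amplitude regime of [13] appears as a limit. If $U'(q)<\omega_0^2q$ for $q>0$, the breathers in (d) tend to zero as $\omega\uparrow\omega_0$. Indeed, Step 2 bounds them uniformly, and by (10) any limit has $a_n\ge0$ and $\Delta a_n\le0$. Such a sequence is constant, and (10) then forces $u=0$.

For hard potentials no restriction on the coupling is needed.

**Theorem 2.** *Let $U$ be hard and let $\omega_0^2+4\kappa<\omega^2<\ell+4\kappa$. Then there are a site-centred and a bond-centred breather $q_n=(-1)^nu_n(\omega t)$ with $u$ in unison. They satisfy $\|u_n\|_\infty\le Ca_n$ and $a_{n+1}/a_n\to e^{-\beta}$, where $2\kappa(\cosh\beta-1)=\omega^2-\omega_0^2-4\kappa$ and $\beta>0$.*

*If $qU''>U'$ for $q>0$, no such breather exists at any other frequency.*

**Proof.** With $V=U+2\kappa q^2$, the system is $\Omega^2u_n''+V'(u_n)=-\kappa\Delta u_n$. Thus (3) holds with the opposite sign on the right. Call a finite-chain solution admissible if $u_n,d_n,v_n\in P^\circ$, and take $J=[\sqrt\kappa,\omega]$. The five steps change as follows.

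In Step 1, let $y,f\in P$ satisfy $y''+cy=-f$. Then $y''\le\Lambda y$ for some $\Lambda>0$. If $y\notin P^\circ$, then $y$ has a double zero. Variation of constants from that zero gives $y\le0$, so $y=f=0$. This replaces Lemmas 1 and 2.

In Step 2, each $u_n$ is concave on $[0,\pi/2]$ because $U'(u_n)\ge0$. This gives (8). Equation (10) becomes
$$\kappa\Delta a_n=\Omega^2a_n-\langle V'(u_n),s_1\rangle.\tag{13}$$
For some $\delta>0$ we have $V'(q)\ge(\omega^2+\kappa\delta)q-C$ on $q\ge0$, so (9) applies.

In Step 3, $\Omega_N^2=\omega_0^2+4\kappa-\kappa\delta_N$ is the largest eigenvalue of the linearisation and is simple. For large $N$, $\Omega_N$ is interior to $J$. Equation (13) gives $\Omega^2a_n\ge2\kappa a_n$, which excludes the end $\Omega^2=\kappa$.

Step 4 holds with $P$ in place of $K$, and with $\omega^2-\omega_0^2-4\kappa$ as the constant in (11).

In Step 5, Lemma 4 applied to $V$ gives $\mu>0$, and (12) holds with $-B$ in place of $B$. Since $y_n$ and $\psi$ are positive, $\kappa\Delta x_n\le(-\mu+\varepsilon)x_n$ follows directly. This again contradicts (9), and existence is proved.

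Finally, $qU''>U'$ implies $\omega_0^2+4\kappa<V'(q)/q<\ell+4\kappa$. Outside the stated frequency interval, (13) would make $a_n$ strictly convex or strictly concave on $\mathbb Z$. This is incompatible with $a_n\to0$ at both ends. ∎

## IV. Analysis of the threshold

In the linearised tail, harmonic $j$ decays at the rate $\beta_j>0$ given by
$$2\kappa\cosh\beta_j=|\omega_0^2+2\kappa-j^2\omega^2|.$$
The third harmonic alternates in sign from site to site. It decays more slowly than the first exactly when $5\omega^2<\omega_0^2+2\kappa$. This suggests that (6) is optimal, but the coefficient of the slow tail could vanish. The next theorem rules this out for suitable potentials.

**Theorem 3.** *Let $\omega<\omega_0$, $\omega_0^2+4\kappa<9\omega^2$ and $5\omega^2<\omega_0^2+2\kappa$. There is a soft potential with $0<U''\le\omega_0^2=U''(0)$ and $\ell<\omega^2$ for which no breather of frequency $\omega$ is ordered or in unison.*

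**Proof.** For small $\varepsilon>0$ put
$$I=\omega_0^2-\omega^2/2,\qquad\eta(s)=\varepsilon(1+s)^{-1-\varepsilon/I}.$$
Let $\mathcal H$ be the open ball of radius $\varepsilon$ in $C_0[0,\infty)$. For $h\in\mathcal H$ define
$$U_h'(q)=qF_h(q),\qquad F_h(q)=\omega_0^2-\int_0^{|q|}(1+h)\eta\,ds.$$
Then $-2\varepsilon\le qF_h'(q)<0$ for $q\ne0$, and $\ell=\omega^2/2+O(\varepsilon)$. So for small $\varepsilon$ each $U_h$ is soft, with $0<U_h''\le\omega_0^2$ and $\ell<\omega^2$.

Let $u$ be a breather for $U_h$ that is ordered or in unison. We show that such a breather can exist only for a meagre set of $h$.

Let $y$ be any $u_n$, or any $D_n$ with $n>n_c$. In both cones scalar products are non-negative. Hence (5) holds with $\nu^2=(\omega_0^2+3\kappa)/\omega^2<9$, and $\|y\|_{H^1}\le Ca(y)$. The first harmonic of (3) then shows that neighbouring members have comparable $a(y)$. Using (3) again,
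$$\|y\|_{C^2}\le Ca(y).\tag{14}$$
The constants do not depend on $\varepsilon$ or $h$. In particular (11) holds, so $a_{n+1}/a_n\to e^{-\beta_1}$.

*Step 1: for small $\varepsilon$, the maximum $Q$ of $|u_n(\theta)|$ over $n\ge0$ is attained only at $n=0$, and $u_0'>0$ on $[0,\pi/2)$.*

Take any sequence of such breathers with $\varepsilon\to0$, and any maximising sites $n_\varepsilon\ge0$. By (14), the functions $u_{n_\varepsilon+k}/Q$ converge along a subsequence to a bounded family $\bar u_k$, $k\in\mathbb Z$, with positive first harmonics. We may also assume $F_h(Q)\to c_*\le\omega_0^2$.

Since $|F_h(Qs)-F_h(Q)|\le2\varepsilon\,|\log|s||$, the convergence holds in $C^2$, and
$$\omega^2\bar u''+c_*\bar u=\kappa\Delta\bar u.\tag{15}$$
For $j\ge3$ we have $c_*-j^2\omega^2<-4\kappa$. So the $j$th harmonic of (15) has no non-zero polynomially bounded solution on $\mathbb Z$. The first harmonic is positive and bounded, which forces it to be constant and forces $c_*=\omega^2$.

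Thus every $\bar u_k$ is the same positive multiple of $s_1$. For small $\varepsilon$ it follows that $u_{n_\varepsilon}'>0$ on $[0,\pi/2)$ and $Q=u_{n_\varepsilon}(\pi/2)$.

At bounded distance from $n_\varepsilon$, the coefficients $c_n$ for $d$ and $D$ now converge boundedly to $\omega^2$ on $(0,\pi/2]$. Normalise the family $D$ at one such site $n>n_c$. Any limit solves (15), so its first harmonic is affine in $k$. By (14) its other harmonics grow at most linearly, and therefore vanish. Hence $D_n/\|D_n\|\to s_1$ uniformly.

If $n_\varepsilon-1>n_c$, this gives $u_{n_\varepsilon-2}(\pi/2)>Q$, which is impossible. Apart from $n_\varepsilon=0$, only the site-centred case with $n_\varepsilon=1$ remains. There $A_0d_0=\kappa D_1$. The limiting operator $\omega^2(\partial_\theta^2+1)+4\kappa$ is invertible because $4\kappa<8\omega^2$. So $d_0/\|D_1\|\to s_1/4$ uniformly, and $u_0(\pi/2)>Q$, which is again impossible.

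This proves Step 1. We now fix such an $\varepsilon$.

*Step 2: a problem of index $-1$.*

Choose $\beta$ with $\beta_3<\beta<\min(\beta_1,\beta_5)$. Let $X$ be the space of symmetric sequences with
$$\sum e^{2\beta|n|}\|u_n\|_{H^2}^2<\infty,\qquad u_n(0)=u_n'(\pi/2)=0.$$
Let $Y$ be the corresponding weighted space built on $L^2$. Our breathers lie in $X$. They are zeros of the $C^1$ map
$$\Phi:X\times\mathcal H\to Y,\qquad\Phi(u,h)=\omega^2u''+U_h'(u)-\kappa\Delta u.$$

The derivative $\partial_u\Phi$ is a compact perturbation of $\omega^2\partial_\theta^2+\omega_0^2-\kappa\Delta$. On harmonic $j$, the Green's function of the latter operator has modulus $e^{-\beta_j|n|}/(2\kappa\sinh\beta_j)$. For $j\ne3$ it defines an inverse on the weighted space, of norm $O(j^{-2})$.

For $j=3$ the operator is injective. Variation of constants from $n=+\infty$ gives the only half-line solution with the required decay. The symmetry at the centre then imposes one non-trivial linear condition on the data. Hence $\partial_u\Phi$ is Fredholm of index $-1$.

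*Step 3: the full derivative of $\Phi$ is onto at our breathers.*

Its range is closed. Let $\phi$ annihilate the range. Then $\phi$ is symmetric, $\sum e^{-2\beta|n|}\|\phi_n\|^2<\infty$, and $\phi$ solves the linearisation of (2).

Let $\rho$ be odd and $C^1$, with compact support away from $0$. The variation $\delta h=-(\rho/q)'/\eta$ changes $U_h'$ by $\rho$. Hence $\sum_n\langle\phi_n,\rho(u_n)\rangle=0$.

Take $\rho$ supported near $\pm Q$. By Step 1 only $u_0$ and its mirror image contribute, and $u_0$ is strictly increasing. So $\phi_0$ vanishes on an interval $(\theta_1,\pi/2)$. The linearised equation and the symmetry then give $\phi_n=0$ on this interval for every $n$.

That equation is an ordinary differential equation in $\theta$ with bounded coefficients in a weighted sequence space. By uniqueness, $\phi=0$.

*Conclusion.* The zeros of $\Phi$ at which the derivative is onto form a separable $C^1$ Banach manifold. Its projection to $\mathcal H$ is Fredholm of index $-1$. By the Sard–Smale theorem [19], a $C^1$ Fredholm map of negative index on such a manifold has meagre image. Any $h$ outside the two meagre sets, one for each choice of centre, gives the required potential. ∎

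## V. Summary

We have constructed exact site-centred and bond-centred breathers of Klein-Gordon chains, with control of their phases, profiles and decay rates, and without any small parameter or separability assumption.

For soft potentials with $U''\le\omega_0^2$ and $\ell<\omega^2<\omega_0^2$, ordered breathers exist whenever $5\omega^2>\omega_0^2+2\kappa$. At every point between this line and the third-harmonic resonance, the statement fails for some convex soft potential. For hard potentials, out-of-phase breathers in unison exist at every coupling, and the frequency interval is optimal when $qU''>U'$.

The constant $15/4$ for instantaneous unison is not claimed to be optimal. Theorem 3 concerns the class of soft potentials, and does not decide what happens beyond the threshold for the sine-Gordon potential itself. Stability has not been considered.
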